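# The exact rate in the central limit theorem for radial random walks on hyperbolic and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the distance from the origin of a radial random walk on a hyperbolic space, with step length $T$. Voit gave the rate $n^{-1/3}$ in the central limit theorem when $\mathbb ET^3<\infty$. Recent work on random matrices improves this to $n^{-1/2}$ in fixed dimension. We show that whenever $0<\mathbb ET^2<\infty$, the error has the exact order $\mathbb E\min(T^2,T^3/\sqrt n)$, both in Kolmogorov distance and in total variation. The same holds on all Jacobi hypergroups and on irreducible noncompact symmetric spaces of every rank. We also prove Edgeworth expansions of all orders in total variation, with no smoothness assumption on the steps. In rank one we obtain a two-sided Berry–Esseen estimate whose constants do not depend on the dimension.

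## 1. Setting and previous results

We treat two settings together. Each has a Euclidean space $\mathfrak a$, a closed cone $\mathfrak a^+$ and an auxiliary random element $\omega$, always taken independent of everything else. The steps $T,T_1,T_2,\dots$ are i.i.d. with a law $\nu\neq\delta_0$ on $\mathfrak a^+$.

**(J) Jacobi walks.** Let $\alpha\ge\beta\ge-\frac12$ with $\alpha>-\frac12$. Put $\rho=\alpha+\beta+1$, $D=2\alpha+2$, $\mathfrak a=\mathbb R$ and $\mathfrak a^+=[0,\infty)$.

Let $\omega=Z$ be a random point of the closed upper half-disc with the law $m_{\alpha,\beta}$ of [Ko, V]. That is, $\zeta=\operatorname{Re}Z$ has an independent symmetric sign, and $(\zeta^2,(\operatorname{Im}Z)^2,1-|Z|^2)$ is Dirichlet with parameters $(\frac12,\beta+\frac12,\alpha-\beta)$. A zero parameter means that the coordinate vanishes. In particular, $\zeta$ has density proportional to $(1-x^2)^{\alpha-1/2}$. Define

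$$a\circ_Z t=\operatorname{arcosh}|\cosh a\cosh t+Z\sinh a\sinh t|,$$

$$h(t,Z)=\ln|\cosh t+Z\sinh t|,\qquad U=\ln\frac{|1+Z|}{2}.$$

The walk is $S_0=0$, $S_n=S_{n-1}\circ_{Z_n}T_n$, with independent copies $Z_n$ of $Z$.

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, $d=\dim_{\mathbb R}\mathbb F$ and $k\ge2$. For $\alpha=dk/2-1\ge0$ and $\beta=d/2-1$, the variable $S_n$ is the distance from the origin of the radial walk on the hyperbolic space $H_k(\mathbb F)$, which has real dimension $D$.

**(G) Symmetric spaces.** Let $G$ be a connected noncompact simple Lie group with finite centre, and $K$ a maximal compact subgroup. Let $\mathfrak a^+$ be the closed Weyl chamber. Define $\kappa(g)\in\mathfrak a^+$ and $H(g)\in\mathfrak a$ by the Cartan and Iwasawa decompositions $g\in Ke^{\kappa(g)}K$ and $g\in Ke^{H(g)}N$.

Let $g_i=k_ie^{T_i}k_i'$ with independent Haar-distributed $k_i,k_i'\in K$, and put $S_n=\kappa(g_n\cdots g_1)$. For $G=SL_d(\mathbb R)$, this is the vector of logarithms of the singular values. Let $\omega$ be Haar-distributed on $K$, and define

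$$a\circ_\omega t=\kappa(e^t\omega e^a),\qquad h(t,\omega)=H(e^t\omega).$$

Let $\gamma_1,\dots,\gamma_q$ be the simple roots. By [BQ, Chapter 6], there are representations $\pi_1,\dots,\pi_q$ on Euclidean spaces with the following properties.

- $\pi_j(K)$ consists of orthogonal maps, and each $\pi_j(e^a)$ is symmetric.
- The highest weights $\chi_j$ form a basis of $\mathfrak a^*$ and are nonnegative on $\mathfrak a^+$.
- The highest weight space of $\pi_j$ is a line $\mathbb Rv_j$, with $|v_j|=1$. Every other weight is $\chi_j$ minus a nonempty sum of simple roots.
- $\chi_j(\kappa(g))=\ln\|\pi_j(g)\|$ and $\chi_j(H(g))=\ln|\pi_j(g)v_j|$.

Define $U\in\mathfrak a$ by $\chi_j(U)=\ln|\langle\pi_j(\omega)v_j,v_j\rangle|$ for all $j$.

**Common notation.** In (J), set $q=1$ and $\chi_1(a)=\gamma_1(a)=a$. In both settings put $w(a)=\min_i\gamma_i(a)$ and

$$X=h(T,\omega).$$

If $\mathbb E|T|^2<\infty$, let $\mu$ and $\Sigma$ be the mean and covariance of $X$. In (J) we write $\Sigma=\sigma^2$. In Voit's notation, $\mu=M_1$ and $\sigma^2=M_2-M_1^2$.

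Let $P_n$ be the law of $S_n$, and $Q_n$ the law of a sum of $n$ independent copies of $X$. Put $\mathcal N_n=N(n\mu,n\Sigma)$ and

$$\Delta_n=\sup_{A\text{ a half-space}}|P_n(A)-\mathcal N_n(A)|.$$

In rank one, $\Delta_n$ is the Kolmogorov distance. For measures on $\mathfrak a$, the symbol $*$ denotes ordinary convolution and $\|\cdot\|$ the total variation norm.

### Previous results

Voit [V, Theorem 1.1] gives $\Delta_n=O(n^{-1/3})$ under a third moment, and treats all of (J). His Theorem 1.3 concerns steps $n^{-r}T$ with $T$ bounded and $0<r<\frac12$. It has no rate, and for $r<\frac16$ it gives only convergence in probability. His Theorem 1.4 is a central limit theorem, without a rate, for $n/D\to0$. Grundmann [Gr] removed that growth restriction. For central limit theorems in higher rank, see [BQ, V2].

The best upper bounds come from products of random matrices. The rate $n^{-1/2}$ was proved under a fourth moment by Cuny, Dedecker, Merlevède and Peligrad [CDMP]. Dinh, Kaufmann and Wu [DKW] proved it under a third moment for vector norms and coefficients in $SL_2(\mathbb C)$.

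In 2026, Cai, Shao, Xiao and Zhang [CSXZ] obtained the Kolmogorov bound $O(n^{-\delta/2})$ for $\ln\|g_n\cdots g_1\|$ under a moment of order $2+\delta\le3$. Their theorem covers all strongly irreducible proximal walks, with a constant depending on the law and the dimension. It applies to each coordinate $\chi_j(S_n)$ in (G). So the upper bound $\Delta_n=O(n^{-1/2})$ on a fixed hyperbolic space is already known.

Edgeworth expansions for vector norms or coefficients are known under exponential moment or boundedness assumptions [XGL, Ha]. For Brownian motion on real hyperbolic space, Shiozawa [Sh] proved the rate $t^{-1/2}$. He showed that it is sharp in dimension two and in odd dimensions, and left the other dimensions open.

## 2. New results

Put

$$F_n(x)=\min\bigl(x^2,\ x^3/\sqrt n\bigr)\quad(x\ge0),\qquad L_n=\mathbb EF_n(|T|).$$

**Theorem 1 (exact rate).** *In (J) or (G), assume $\mathbb E|T|^2<\infty$. There are $c,C>0$, depending on the space and on $\nu$, such that for all $n\ge1$,*

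$$cL_n\le\Delta_n\le\|P_n-\mathcal N_n\|\le CL_n .$$

Since $\sqrt nL_n\uparrow\mathbb E|T|^3$, each distance is $O(n^{-1/2})$ **if and only if** $\mathbb E|T|^3<\infty$, and neither is ever $o(n^{-1/2})$. For $0<\delta<1$, each is $O(n^{-\delta/2})$ if and only if $\mathbb P(|T|>x)=O(x^{-2-\delta})$. For necessity use $L_n\ge n\mathbb P(|T|>\sqrt n)$, and for sufficiency integrate the tail.

**Theorem 2 (uniformity in the dimension and the step law).** *In (J), let $\alpha\ge0$ and $\mathbb ET^2\le M$. Put $\ell_n=\mathbb EF_n(|X-\mu|/\sigma)$. Then for all $n\ge1$,*

$$c_M\min\Bigl(1,\ \ell_n+\frac1{\sigma\sqrt n}\Bigr)\le\Delta_n\le21\,\ell_n+\frac4{\sigma\sqrt n},$$

*where $c_M>0$ depends only on $M$.*

Thus, if the space and the step law vary arbitrarily with $n$ and the second moments stay bounded, then $\Delta_n\to0$ if and only if $\ell_n\to0$ and $n\sigma^2\to\infty$.

**Corollary 3.** *In (J), let $\alpha\ge0$ and $\mathbb ET^2<\infty$.*

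(a) *If $\nu$ is not a point mass, then $\Delta_n\asymp L_n$, with constants depending only on $\nu$ and not on $\alpha,\beta$.*

(b) *If $\nu=\delta_t$, then $\Delta_n\asymp\min(1,\sqrt{D/n})$, with constants depending only on $t$.*

(c) *Fix $\alpha,\beta,\nu$. The walk with steps $\varepsilon T$, normalized by its own $\mu$ and $\sigma$, satisfies*

$$\Delta_n\asymp\min\Bigl(1,\ L_n+\frac1{\varepsilon\sqrt n}\Bigr)$$

*uniformly in $n$ and $0<\varepsilon\le1$. Here $L_n$ is computed from $T$.*

Part (a) gives the exact rate for growing dimension, with no relation between $n$ and $D$. For $\varepsilon=n^{-r}$, part (c) gives Gaussian fluctuations around $n\mu$ for every $0\le r<\frac12$, assuming only a second moment. With a third moment, the exact rate is $n^{r-1/2}$.

**Theorem 4 (expansions of all orders).** *In (J) or (G), let $u$ be the law of $U$.*

(a) *With no moment assumption, for every $m\ge1$,*

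$$\Bigl\|P_n-\sum_{j=0}^{m-1}(\delta_0-u)^{*j}*Q_n\Bigr\|=O(n^{-m/2}).$$

(b) *Let $\mathbb E|T|^p<\infty$ for an integer $p\ge3$. Write $c_j^X(z)$ and $c_j^U(z)$ for the $j$-th cumulants of $\langle z,X\rangle$ and $\langle z,U\rangle$. Define polynomials $\mathcal P_j$ by*

$$\sum_{j\ge0}\varepsilon^j\mathcal P_j(z)=\exp\sum_{j=1}^{p-2}\varepsilon^j\Bigl(\frac{c^X_{j+2}(z)}{(j+2)!}-\frac{c^U_j(z)}{j!}\Bigr).$$

*If $\varphi_\Sigma$ denotes the density of $N(0,\Sigma)$, then*

$$\Bigl\|\operatorname{Law}\Bigl(\frac{S_n-n\mu}{\sqrt n}\Bigr)-\sum_{j=0}^{p-2}n^{-j/2}\,\mathcal P_j(-\nabla)\varphi_\Sigma(x)\,dx\Bigr\|=o(n^{-(p-2)/2}).$$

(c) *In (J), the cumulants of $U$ are given by*

$$\mathbb Ee^{zU}=\frac{2^{-z}\,\Gamma(\alpha+1)\,\Gamma(\rho+z)}{\Gamma(\rho+z/2)\,\Gamma(\alpha+1+z/2)}\qquad(z\ge0).$$

In (J) with a third moment, we obtain, uniformly in $y$,

$$\mathbb P\Bigl(\frac{S_n-n\mu}{\sigma\sqrt n}\le y\Bigr)=\Phi(y)-\frac{\Phi'(y)}{\sqrt n}\Bigl(\frac b\sigma+\frac{\mathbb E(X-\mu)^3}{6\sigma^3}(y^2-1)\Bigr)+o(n^{-1/2}).$$

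Here $b=-\mathbb EU=\ln2+\frac12\bigl(\Psi(\alpha+1)-\Psi(\rho)\bigr)>0$, with $\Psi=\Gamma'/\Gamma$.

Theorem 2 also applies to Brownian motion on real hyperbolic space at time $t\ge1$. Cut it into $n=\lceil t\rceil$ equal steps, so that $X\sim N(\rho t/n,t/n)$. This shows that the order $t^{-1/2}$ in [Sh] is sharp in every dimension, and that the upper bound holds with an absolute constant.

All our results use radial symmetry, which [CSXZ] does not assume. We do not treat the non-Gaussian limits for $r\ge\frac12$; for these see [V, KM, GK].

**Method.** It is classical, going back to Tutubalin and Virtser, that the Iwasawa projection of a radial walk is a sum of i.i.d. variables. We show that its law is exponentially close in total variation to $P_n*u$, and then invert this convolution. The lower bounds combine an argument of Hall and Barbour [HB] with a proof that the shift by $U$ cannot be cancelled by the error of the i.i.d. sum.

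We shall often use that $F_n$ is increasing and satisfies

$$F_n(\lambda x)\le\max(\lambda^2,\lambda^3)F_n(x),\qquad F_n(x+y)\le8\bigl(F_n(x)+F_n(y)\bigr),\qquad F_n\ge n^{-1/2}F_1. \tag{1}$$

In particular, $L_n\ge c_\nu n^{-1/2}$. Also, if $\mathbb EY^2=1$, then

$$\mathbb EF_n(|Y|)\ge\tfrac12n^{-1/2}\,\mathbb E\bigl[Y^2;|Y|\ge\tfrac12\bigr]\ge\tfrac38n^{-1/2}. \tag{2}$$

In Sections 3–5 and 7, constants may depend on the space, on $\nu$ and on the order of expansion.

## 3. The structure of the walk

For (J) we use three standard facts from [Ko]. The Jacobi convolution is associative. The Jacobi functions satisfy $\phi_\lambda=\phi_{-\lambda}$. Finally, for $\lambda\in\mathbb C$,

$$\phi_\lambda(t)=\mathbb Ee^{(i\lambda-\rho)h(t,Z)},\qquad \mathbb E\phi_\lambda(a\circ_Zt)=\phi_\lambda(a)\phi_\lambda(t). \tag{3}$$

**Lemma 5.** *The following hold in both settings, for $a,t\in\mathfrak a^+$.*

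(i) *$h(S_n,\omega)$ has law $Q_n$. If $S'$ is an independent copy of the walk, then $S_m\circ_\omega S'_n$ has law $P_{m+n}$.*

(ii) *$\mathbb Ee^{c|U|}<\infty$ for some $c>0$, and $\chi_j(a+U)\le\chi_j(h(a,\omega))\le\chi_j(a)$ for all $j$. Hence $|h(a,\omega)-a|\le C|U|$.*

(iii) *Both $\min(1,|h(a,\omega)-a-U|)$ and $\min(1,|a\circ_\omega t-a-h(t,\omega)|)$ are at most $Ce^{-w(a)+C|U|}$.*

(iv) *For $t\ne0$, the law of $h(t,\omega)$ is absolutely continuous.*

(v) *$\mathbb P(w(S_n)\le cn)\le Ce^{-cn}$ for some $c>0$.*

*Proof of (i)–(iv) in (J).* For real $\lambda$, (3) gives

$$\mathbb Ee^{i\lambda h(S_n,Z)}=\mathbb E\phi_{\lambda-i\rho}(S_n)=(\mathbb Ee^{i\lambda X})^n.$$

Together with associativity, this proves (i).

The exponential moment follows from $1+\zeta\le|1+Z|\le2$ and the density of $\zeta$. Next,

$$e^{h(a,Z)-a}=\Bigl|\frac{1+Z}2+e^{-2a}\,\frac{1-Z}2\Bigr|,\qquad \operatorname{Re}\bigl((1+Z)\overline{(1-Z)}\bigr)=1-|Z|^2\ge0 .$$

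Since also $|\cosh a+Z\sinh a|\le e^a$, we get $e^U\le e^{h(a,Z)-a}\le\min(1,e^U+e^{-2a})$. This gives (ii) and the first bound in (iii).

For $y=a\circ_Zt$ we have

$$2\cosh y=\bigl|e^a(\cosh t+Z\sinh t)+e^{-a}(\cosh t-Z\sinh t)\bigr|.$$

Hence $|e^y-e^{a+h(t,Z)}|\le1+e^{t-a}\le2e^t$. As $h(t,Z)\ge t+U$, it follows that $|e^{y-a-h(t,Z)}-1|\le2e^{-a-U}$. The inequality $\min(1,|x|)\le2|e^x-1|$ completes (iii).

For (iv), if $\beta=-\frac12$ then $Z=\zeta$, and $h$ is a smooth function of $\zeta$ with positive derivative. If $\beta>-\frac12$, then $\zeta/|Z|$ is independent of $|Z|$ and has density proportional to $(1-x^2)^{\beta-1/2}$. The same argument then applies conditionally on $|Z|$.

*Proof of (i)–(iv) in (G).* If $g'\in ke^{H(g')}N$ with $k\in K$, then $H(g_ng')=H(g_nk)+H(g')$. Since $g_nk$ has the law of $g_n$, induction shows that $H(g_n\cdots g_1)$ has law $Q_n$. By bi-invariance, $g_n\cdots g_1$ has the law of $k'e^{S_n}\omega$ with independent Haar elements $k',\omega$. Both assertions of (i) follow.

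The function $k\mapsto\langle\pi_j(k)v_j,v_j\rangle$ is real analytic and not identically zero on the compact connected group $K$. By Weierstrass preparation and compactness, some negative power of its modulus is integrable. So $U$ has an exponential moment.

Drop the index $j$, and let $\Pi$ be the orthogonal projection onto $\mathbb Rv$. Then

$$e^{-\chi(a)}\pi(e^a)=\Pi+E_a,$$

where $E_a$ is symmetric, $E_av=0$ and $\|E_a\|\le e^{-w(a)}$. Applying this operator to $\pi(\omega)v$ gives

$$e^{\chi(U)}\le e^{\chi(h(a,\omega)-a)}\le\min\bigl(1,\ e^{\chi(U)}+e^{-w(a)}\bigr).$$

This proves (ii) and the first bound in (iii). Similarly, the norm of $\pi(e^t\omega)(\Pi+E_a)$ lies between $e^{\chi(h(t,\omega))}$ and $e^{\chi(h(t,\omega))}+e^{\chi(t)-w(a)}$. By (ii),

$$0\le\chi\bigl(a\circ_\omega t-a-h(t,\omega)\bigr)\le e^{-w(a)-\chi(U)},$$

which completes (iii).

By Kostant's convexity theorem [Ks], the image of $k\mapsto H(e^tk)$ is the convex hull of the Weyl orbit of $t$. The Weyl group acts irreducibly, so this hull has interior points when $t\ne0$. By Sard's theorem the map is a submersion somewhere, and by analyticity it is a submersion almost everywhere. This proves (iv).

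*Proof of (v).* For each $i$ there is $c_i>0$ with $\mathbb Ee^{-c_i\gamma_i(X)}=1$. In (J), take $c_1=2\rho$ and use $\phi_{i\rho}=\phi_{-i\rho}=1$.

In (G), let $\rho$ be the half-sum of the positive roots with multiplicities. Harish-Chandra's integral $\int_Ke^{(\lambda-\rho)(H(gk))}dk$ is Weyl invariant in $\lambda$ [He, Chapter IV]. Compare $\lambda=\rho$ with its image under the $i$-th simple reflection, which is $\rho-c_i\gamma_i$ with $c_i>0$.

By (iv), $\gamma_i(X)$ is not constant, so $\mathbb Ee^{-c_i\gamma_i(X)/2}<1$. By (i) and Markov's inequality, $\mathbb P(\gamma_i(h(S_n,\omega))\le2cn)$ is exponentially small for small $c>0$. Now apply (ii). ∎

By (ii) and (iv), $X$ has a finite $p$-th moment whenever $T$ does, and $\Sigma$ is positive definite.

## 4. Smoothness

Call a sequence $(\Lambda_n)$ of probability measures on $\mathfrak a$ *regular* if there are $c,C,\theta>0$ such that

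$$\|\Lambda_n*\delta_z-\Lambda_n\|\le C(|z|^\theta+e^{-cn})\qquad\text{for all }z\text{ and }n.$$

Convolving each term with an arbitrary probability measure preserves regularity.

**Lemma 6.** *Fix $j\ge1$. Then $Q_n=R_n+E_n$ with $R_n,E_n\ge0$, where $\|E_n\|\le Ce^{-cn}$ and $R_n$ has a smooth density whose derivatives of order $i\le j$ have $L^1$ norm at most $Cn^{-i/2}$. In particular,*

$$\|Q_n*\delta_z-Q_n\|\le C(|z|n^{-1/2}+e^{-cn}). \tag{4}$$

*Proof.* This is the classical splitting argument. By Lemma 5(iv), $Q_1$ dominates a nonzero bounded density, whose convolution square is continuous. Hence $Q_2=p\psi+(1-p)Q'$, where $0<p<1$, $Q'$ is a probability measure, and the probability density $\psi$ is the square of a $C_c^\infty$ function.

Let $Y_i$ be independent with density $\psi$, and let $\partial$ be a partial derivative. For a test function $f$, integration by parts gives

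$$\mathbb E\,\partial f(Y_1+\dots+Y_k)=-\mathbb E\Bigl[f(Y_1+\dots+Y_k)\,\frac1k\sum_{i=1}^k\frac{\partial\psi}{\psi}(Y_i)\Bigr].$$

The summands on the right are independent, centred and square integrable. Thus $\|\partial\psi^{*k}\|_1\le Ck^{-1/2}$.

Expand the factor $Q_2^{*\lfloor n/2\rfloor}$ of $Q_n$ binomially. The terms with fewer than $pn/8$ factors $\psi$ have total mass at most $Ce^{-cn}$. This proves the case $j=1$. For general $j$, split $n$ into $j$ nearly equal blocks and put at most one derivative on each block. ∎

**Lemma 7.** *The sequence $(P_n)$ is regular.*

*Proof in (J).* Apply Lemma 5(i) and (v) to the two halves of the walk. It then suffices to prove $\|\Lambda*\delta_z-\Lambda\|\le C|z|^\theta$ for the law $\Lambda$ of $y=a\circ_Zt$, uniformly in $a,t\ge1$.

If $\beta=-\frac12$, put $r=1$. Otherwise put $r=|Z|$. In both cases $x=\zeta/r$ is independent of $r$, with density $g(x)\propto(1-x^2)^{p-1}$. Here $p=\alpha+\frac12$ in the first case and $p=\beta+\frac12$ in the second, so $p>0$.

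Let $A=\cosh a\cosh t$ and $B=r\sinh a\sinh t$, so that $B\le A\le2B/r$. In the two cases, respectively,

$$\cosh y=A+Bx,\qquad \cosh^2y=A^2+B^2+2ABx .$$

For fixed $r$, the derivative $x'(y)$ equals $\sinh y/B$ or $\sinh y\cosh y/(AB)$. It is increasing, and it is at most $8/r$ because $\cosh y\le2A$.

For $0<\varepsilon<1$, discard the event $\{r<\varepsilon\}\cup\{|x|>1-\varepsilon\}$, which has probability at most $C\varepsilon^p$. Given $r\ge\varepsilon$, the remaining density of $y$ is

$$g(x(y))\,\mathbf 1_{\{|x(y)|\le1-\varepsilon\}}\,x'(y).$$

The truncated function $g$ has supremum and variation at most $C/\varepsilon$. So this density has variation at most $C\varepsilon^{-2}$. Therefore

$$\|\Lambda*\delta_z-\Lambda\|\le C(|z|\varepsilon^{-2}+\varepsilon^p).$$

For $0<|z|<1$ take $\varepsilon=|z|^{1/3}$. For other $z$ the claim is trivial.

*Proof in (G).* Let $\tilde\nu$ be the law of $g_1$, and write $\star$ for convolution on $G$. Ragozin [Ra] proved that a convolution of $m=\dim G/K$ bi-invariant measures which give no mass to $K$ is absolutely continuous. So $\tilde\nu^{\star m}$ dominates a nonzero bounded compactly supported density. The convolution square of this density is continuous. Choose a smooth bump below it and average over $K\times K$. This gives

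$$\tilde\nu^{\star2m}=\psi+\vartheta,$$

where $\psi\ge0$ is a nonzero bi-invariant $C_c^\infty$ density and $\vartheta\ge0$ is bi-invariant of mass less than $1$.

Bi-invariant measures commute, so

$$(\psi+\vartheta)^{\star j}=\vartheta^{\star j}+\sum_{i<j}(\psi+\vartheta)^{\star(j-1-i)}\star\vartheta^{\star i}\star\psi .$$

Hence, apart from a positive measure of mass at most $Ce^{-cn}$, the law $\tilde\nu^{\star n}$ has a bi-invariant density $f_n=\eta_n\star\psi$ with $\eta_n\ge0$ and $\|\eta_n\|\le C$. On $G/K$, the function $f_n$ is a mixture of isometric translates of $\psi$. Therefore $\int_{G/K}|\nabla f_n|\le C$.

Its radial part has density $p_n(a)=f_n(e^aK)J(a)$ on $\mathfrak a^+$, where $J(a)$ is a constant times $\prod_{\gamma>0}(\sinh\gamma(a))^{m_\gamma}$. On $\{w\ge1\}$ we have $|\nabla J|\le CJ$. Thus $\int_{\{w\ge1\}}|\nabla p_n|\le C$.

Multiply $p_n$ by the Lipschitz cutoff $\min(1,(w-1)_+)$. By Lemma 5(v), this removes mass at most $Ce^{-cn}$. The gradient of the resulting function has $L^1(\mathfrak a)$ norm at most $C$. So $(P_n)$ is regular with $\theta=1$. ∎

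## 5. Proof of Theorem 4

Suppose that random vectors $A_n,A_n'$ have regular sequences of laws $\Lambda_n,\Lambda'_n$, and that $\mathbb E\min(1,|A_n-A_n'|)\le Ce^{-cn}$. Compare each law with its convolution with $N(0,\varepsilon^2I)$. For $0<\varepsilon\le1$ this gives

$$\|\Lambda_n-\Lambda'_n\|\le C(\varepsilon^\theta+e^{-cn})+\mathbb E\min\bigl(2,|A_n-A_n'|/\varepsilon\bigr)\le C(\varepsilon^\theta+e^{-cn}/\varepsilon).$$

With $\varepsilon=e^{-cn/2}$, the right side is exponentially small.

Let $k=\lfloor n/2\rfloor$. We apply this observation to the two pairs

$$\bigl(S_n+U,\ h(S_n,\omega)\bigr)\qquad\text{and}\qquad\bigl(S_k\circ_\omega S'_{n-k},\ S_k+h(S'_{n-k},\omega)\bigr).$$

Their laws are regular by Lemmas 5(i), 6 and 7. They are exponentially close by Lemma 5(ii), (iii) and (v). We conclude that

$$\|u*P_n-Q_n\|+\|P_n-P_k*Q_{n-k}\|\le Ce^{-cn}. \tag{5}$$

**(a)** By (4), $\|(\delta_0-u)*Q_l\|\le Cl^{-1/2}$ for all $l\ge1$. Splitting $Q_{n-k}$ into $m$ nearly equal blocks gives

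$$\|(\delta_0-u)^{*m}*Q_{n-k}\|\le Cn^{-m/2}.$$

By the second estimate in (5), $\|(\delta_0-u)^{*m}*P_n\|\le Cn^{-m/2}$. Now use the identity

$$P_n=\sum_{j=0}^{m-1}(\delta_0-u)^{*j}*u*P_n+(\delta_0-u)^{*m}*P_n,$$

and replace $u*P_n$ by $Q_n$ using the first estimate in (5).

**(b)** We use [BR, Theorem 19.5]: for i.i.d. vectors with a finite $p$-th moment and a nonzero absolutely continuous component, the Edgeworth expansion with $p-2$ correction terms holds in total variation with error $o(n^{-(p-2)/2})$. This is assertion (b) for $Q_n$, with the terms $c_j^U$ omitted.

Put $\varepsilon=n^{-1/2}$, $m=p-1$ and $\mathcal Uf=\mathbb Ef(\cdot-\varepsilon U)$. By (a), we only need to apply the operator $\sum_{j<m}(I-\mathcal U)^j$ to that expansion. Its norm on finite measures is at most $2^m$, so the error keeps its order.

Let $\mathcal M(z)=\mathbb Ee^{\langle z,U\rangle}$. By Taylor's formula, $\mathcal U^j$ acts on a fixed Schwartz function as the series $\mathcal M(-\varepsilon\nabla)^j$ truncated below order $\varepsilon^m$, with $L^1$ error $O(\varepsilon^m)$. Since $\mathcal M(0)=1$, we have, modulo $\varepsilon^m$,

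$$\sum_{j<m}\bigl(1-\mathcal M(\varepsilon z)\bigr)^j\equiv\frac1{\mathcal M(\varepsilon z)}=\exp\Bigl(-\sum_{j\ge1}\varepsilon^j\frac{c_j^U(z)}{j!}\Bigr).$$

Multiplying the Edgeworth series of $Q_n$ by this series gives (b).

**(c)** For $\operatorname{Im}\lambda<0$, Harish-Chandra's asymptotic formula [Ko, Section 2] states that

$$\lim_{t\to\infty}e^{(\rho-i\lambda)t}\phi_\lambda(t)=\frac{2^{\rho-i\lambda}\,\Gamma(\alpha+1)\,\Gamma(i\lambda)}{\Gamma(\frac{i\lambda+\rho}2)\,\Gamma(\frac{i\lambda+\alpha-\beta+1}2)}.$$

Take $i\lambda=\rho+z$. By (3), the left side is $\lim_t\mathbb Ee^{z(h(t,Z)-t)}$. This equals $\mathbb Ee^{zU}$ by bounded convergence. ∎

*Remark.* We use none of the estimates in [V]. The bound $|\phi_{i\rho-\lambda}(t)-e^{i\lambda t}|\le C(\lambda^2+|\lambda|^3)$ stated there needs an additional linear term. As $t\to\infty$, its left side tends to $|\mathbb Ee^{i\lambda U}-1|$, which is asymptotic to $b|\lambda|$ as $\lambda\to0$.

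## 6. A two-sided comparison lemma

**Lemma 8.** *Let $Y$ be a real random variable with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. Put $s=\sigma\sqrt n$ and $\ell=\mathbb EF_n(|Y-\mu|/\sigma)$. Let $W$ have the law of a sum of $n$ independent copies of $Y$. Suppose that*

$$S-V\le W\le S,$$

*where $V\ge0$ is independent of $S$ and $b=\mathbb EV<\infty$. Let $\Delta$ and $\Delta'$ be the Kolmogorov distances of $S$ and $W$, respectively, from $N(n\mu,s^2)$.*

(a) *We have*

$$\Delta'\le\Delta+\frac b{s\sqrt{2\pi}},\qquad \Delta\le5\Delta'+\frac{6b}{s\sqrt{2\pi}}.$$

(b) *Suppose that, for some $M\ge1$,*

$$b\le M,\qquad \sigma\le M,\qquad \mathbb E(\mu-Y)_+^3\le M\sigma^2,\qquad \mathbb P\Bigl(S-W\ge\frac{\min(1,s)}M\Bigr)\ge\frac1M .$$

*Then $\Delta\ge c_M\bigl(\ell+\min(1,1/s)\bigr)$, where $c_M>0$ depends only on $M$.*

*Proof.* (a) For every $x$,

$$\mathbb P(S\le x)\le\mathbb P(W\le x)\le\mathbb P(S\le x+V).$$

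Conditioning on $V$ gives the first inequality.

For the second, note that $\mathbb P(V\le2b)\ge\frac12$. By independence, for $v\ge0$,

$$\mathbb P(x<S\le x+v)\le2\,\mathbb P(x-2b<W\le x+v)\le4\Delta'+\frac{2(v+2b)}{s\sqrt{2\pi}}.$$

Integrate over the law of $V$ to bound $\mathbb P(W\le x)-\mathbb P(S\le x)$.

(b) Put

$$\eta=\min(1,1/s),\qquad A=\frac{S-n\mu}s,\qquad B=\frac{W-n\mu}s,\qquad \xi=\frac{Y-\mu}s.$$

Then $n\mathbb E\xi^2=1$ and $\ell=n\mathbb E\min(\xi^2,|\xi|^3)\le1$. Let $\xi_i$ be independent copies of $\xi$, and let $\mathsf N$ be standard normal.

*Step 1: $\ell\le C_M(\Delta+\eta)$.* This is trivial if $s\le1$, so assume $\eta=1/s$. We adapt the argument of [HB]. Define

$$f(x)=\sqrt2\,(1+2x)e^{-x^2/2},\qquad \bar f(y)=\mathbb Ef(\mathsf N+y)=(1+y)e^{-y^2/4},$$

and $\tilde f(y)=\mathbb Ef(\xi_1+\dots+\xi_{n-1}+y)$. Comparing both derivatives with $\mathbb Ef'(B+y)$ gives

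$$\|\tilde f'-\bar f'\|_\infty\le\frac{\|f'''\|_\infty}{2n}+\|f''\|_1\,\Delta' .$$

By symmetry of the summands and $\mathbb E\xi=0$, it follows that

$$\mathbb EBf(B)=n\mathbb E\bigl[\xi(\tilde f(\xi)-\tilde f(0))\bigr]=n\mathbb E\bigl[\xi(\bar f(\xi)-1)\bigr]+O(\Delta'+1/n).$$

On the other hand, $xf(x)$ has bounded variation and $\mathbb E\,\mathsf Nf(\mathsf N)=\bar f'(0)=1$. Hence $\mathbb EBf(B)=n\mathbb E\xi^2+O(\Delta')$. Subtracting, we obtain

$$n\,\mathbb E\bigl[\xi(1+\xi)(1-e^{-\xi^2/4})\bigr]\le C(\Delta'+1/n)$$

with an absolute constant. The integrand is at least $c\min(\xi^2,\xi^3)$ for $\xi\ge0$, and at least $-|\xi|^3/4$ for $\xi<0$. Therefore

$$\ell\le C\bigl(\Delta'+1/n+n\mathbb E\xi_-^3\bigr).$$

The hypotheses and (a) give $\Delta'\le\Delta+M\eta$, $1/n\le\sigma/s\le M\eta$ and $n\mathbb E\xi_-^3\le M\eta$. This proves Step 1.

*Step 2: $\eta\le C_M\Delta$.* For $R\ge1+\sqrt{2M}$, let $g(x)=R\arctan(x/R)$. This function is odd and has variation $\pi R$, so

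$$|\mathbb Eg(A)|\le\pi R\Delta.$$

Its second and third derivatives are bounded by $C/R$. Replace the $\xi_i$ one at a time by Gaussian variables, as in Lindeberg's method. Together with (2) and Step 1, this gives

$$|\mathbb Eg(B)|\le\frac{C(\ell+n^{-1/2})}R\le\frac{C_M(\Delta+\eta)}R .$$

By Chebyshev's inequality and the last hypothesis, the event $\{A-B\ge\eta/M,\ |B|\le\sqrt{2M}\}$ has probability at least $1/(2M)$. On this event $g(A)-g(B)\ge\eta/(2M)$, because $g'\ge\frac12$ on $[-R,R]$. Off this event we still have $g(A)\ge g(B)$. Thus

$$\frac\eta{4M^2}\le\pi R\Delta+\frac{C_M(\Delta+\eta)}R .$$

Choose $R$, depending only on $M$, so that $C_M/R\le1/(8M^2)$. This proves Step 2. The two steps together give (b). ∎

## 7. Proof of Theorem 1

*Upper bound.* Theorem 4(a) with $m=1$ gives $\|P_n-Q_n\|\le Cn^{-1/2}\le CL_n$. It remains to compare $Q_n$ with $\mathcal N_n$, and we may assume $n\ge2$. Write

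$$Q_n-\mathcal N_n=\sum_{k=0}^{n-1}Q_k*\mathcal N_{n-1-k}*(Q_1-\mathcal N_1).$$

One of $k$ and $n-1-k$ is at least $(n-1)/2$. By Lemma 6, or by differentiating the Gaussian factor, we have $Q_k*\mathcal N_{n-1-k}=R+E$. Here $\|E\|\le Ce^{-cn}$, and the derivatives of $R$ of order $i\le3$ have $L^1$ norm at most $Cn^{-i/2}$. Taylor's formula gives

$$\bigl\|R(\cdot-y)-R+\langle y,\nabla\rangle R-\tfrac12\langle y,\nabla\rangle^2R\bigr\|_1\le\frac Cn F_n(|y|).$$

The laws $Q_1$ and $\mathcal N_1$ have the same mean and covariance. After centring them at $\mu$, the Taylor polynomials cancel. Summing over $k$, we get

$$\|Q_n-\mathcal N_n\|\le C\bigl(\mathbb EF_n(|X-\mu|)+n^{-1/2}\bigr).$$

Since $|X-\mu|\le|T|+C|U|+|\mu|$, the right side is at most $CL_n$ by (1).

*Lower bound.* Let $\chi=\sum_j\chi_j$. On $\mathfrak a^+$ we have $\chi(a)=\sum_j|\chi_j(a)|\ge c|a|$. By Lemma 5(i) and (ii), Lemma 8 applies with

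$$Y=\chi(X),\qquad S=\chi(S_n),\qquad W=\chi(h(S_n,\omega)),\qquad V=-\chi(U).$$

Since $Y\ge-V$, the variable $(\mathbb EY-Y)_+$ has a finite third moment. By Lemma 5(iii) and (v), $S-W-V\to0$ in probability. Moreover $\mathbb P(V>0)>0$. Otherwise Lemma 5(ii) would force $h(t,\omega)=t$ almost surely, contradicting Lemma 5(iv).

So the hypotheses of Lemma 8(b) hold with a single $M$ for all large $n$, and $\Delta_n\ge c\ell$. We also have

$$|T|\le C\chi(T)\le C(|Y-\mathbb EY|+V+1).$$

By (1) and (2), this implies $L_n\le C\ell$, which proves the lower bound for large $n$.

For each of the finitely many remaining $n$, we have $\Delta_n>0$, because $\chi(S_n)\ge0$ while $\mathcal N_n(\chi<0)>0$. ∎

## 8. Proofs of Theorem 2 and Corollary 3

In this section we work in (J) with $\alpha\ge0$.

**Uniform estimates.** The constants $C$ in these estimates are absolute. The variable $\zeta^2$ has law $\mathrm{Beta}(\frac12,\alpha+\frac12)$. It is therefore stochastically largest at $\alpha=0$, where $\zeta$ is the cosine of a uniform angle. The Dirichlet moment formulas give

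$$\mathbb E\zeta^2=1/D,\qquad \mathbb E\zeta^4\le3/D^2,\qquad \operatorname{Var}|Z|^2\le1/D.$$

Let $V=-U$. Then $V\le\ln\frac2{1+\zeta}\le\ln\frac2{1-|\zeta|}$. By symmetry of $\zeta$ and comparison with $\alpha=0$,

$$b=\mathbb EV\le\ln2-\tfrac12\mathbb E\ln(1-\zeta^2)\le2\ln2,\qquad \mathbb EV^3\le C. \tag{6}$$

Since $|h(t,Z)|\le t$, we have $\mu^2+\sigma^2\le\mathbb ET^2$. Jensen's inequality and $\mathbb Ee^{-2\rho X}=1$ give $\mu\ge0$.

Put $\tau=\tanh t$. The variables $Z$ and $-\bar Z$ have the same law, and

$$|h(t,Z)-h(t,-\bar Z)|=\operatorname{artanh}\frac{2\tau|\zeta|}{1+\tau^2|Z|^2}\ge\tau|\zeta| .$$

Thus $4\operatorname{Var}h(t,Z)\ge\tau^2/D$, and so

$$\sigma^2\ge\frac{\mathbb E\tanh^2T}{4D}. \tag{7}$$

Next, $h(t,Z)\ge\ln(1-\tau|\zeta|)\ge\tau\ln(1-|\zeta|)$ by concavity. Also $|\ln(1-|\zeta|)|^3\le C\zeta^2(1-\zeta^2)^{-1/8}$. By Cauchy–Schwarz and comparison with $\alpha=0$, the last expression has mean at most $C/D$. Hence (7) gives $\mathbb EX_-^3\le C\sigma^2$. Separating the cases $X\ge-\mu$ and $X<-\mu$, we obtain

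$$\mathbb E(\mu-X)_+^3\le2\mu\sigma^2+8\,\mathbb EX_-^3\le(2\mu+C)\sigma^2. \tag{8}$$

**Proof of Theorem 2.** Apply Lemma 8 with $Y=X$, $S=S_n$, $W=h(S_n,Z)$ and $V=-U$. The Berry–Esseen inequality with truncated moments states that $\Delta'\le4.1\,\ell_n$ [CS]. Lemma 8(a) and (6) give the upper bound, since $12\ln2/\sqrt{2\pi}<4$.

For the lower bound we may assume $\Delta_n\le\frac1{20}$. Since $\mu\ge0$,

$$\mathbb P(S_n\ge s)\ge1-\Phi(1)-\tfrac1{20}\ge\tfrac1{10}.$$

On the event $\{\zeta\le0\}$ we have $e^{2h(a,Z)}\le\cosh2a$. The function $a-\frac12\ln\cosh2a$ is increasing and concave, vanishes at $0$, and exceeds $\frac13$ at $1$. So on this event $a-h(a,Z)\ge\frac13\min(1,a)$. By independence,

$$\mathbb P\bigl(S-W\ge\tfrac13\min(1,s)\bigr)\ge\tfrac1{20}.$$

Together with (6), (8) and $\mu^2+\sigma^2\le M$, this verifies the hypotheses of Lemma 8(b), with a constant depending only on $M$. ∎

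**Proof of Corollary 3.**

(a) We first show that $\inf_{\alpha,\beta}\sigma>0$. Suppose that $\sigma\to0$ along a sequence of parameters. By (7), $D\to\infty$. Along a subsequence, $(\zeta,|Z|^2)$ then converges in probability to $(0,\theta)$ for some $\theta\in[0,1]$. So $X$ converges in law to

$$\tfrac12\ln(\cosh^2T+\theta\sinh^2T).$$

This is a strictly increasing function of the nonconstant variable $T$, which contradicts $\sigma\to0$.

Thus $\sigma\asymp1$, with constants depending only on $\nu$. Moreover $|X-\mu-T|\le V+\mathbb ET$. By (1), (2) and (6), we get $\ell_n+1/(\sigma\sqrt n)\asymp L_n$. Since $L_n\le\mathbb ET^2$, Theorem 2 gives (a).

(b) Here $|X-\mu|\le2t$, so $\ell_n\le2t/(\sigma\sqrt n)$. The variable

$$e^{2X}=\cosh^2t+2\zeta\cosh t\sinh t+|Z|^2\sinh^2t$$

is at least $e^{-2t}$ and has variance at most $C_t/D$. The logarithm is Lipschitz on $[e^{-2t},\infty)$, so $\sigma^2\le C_t/D$. By (7), $\sigma^2\asymp1/D$. Now apply Theorem 2.

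(c) Here $X=h(\varepsilon T,Z)$, so $|X|\le\varepsilon T$ and $0\le\mu\le\varepsilon\mathbb ET$. Since $\tanh\varepsilon T\ge\varepsilon\tanh T$, (7) gives $\sigma\asymp\varepsilon$. By (1), $\ell_n\le CL_n$.

Conversely, the event $\{\zeta\ge\frac12\}$ has positive probability and is independent of $T$. On it,

$$X\ge\ln\bigl(\tfrac34e^{\varepsilon T}+\tfrac14e^{-\varepsilon T}\bigr)\ge\varepsilon T/2,$$

so $T\le C(|X-\mu|/\sigma+1)$. By (1) and (2), $L_n\le C\ell_n$. Theorem 2 gives (c). ∎
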